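\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\T{\mathbb T}\def\E{\mathbb E}\def\P{\mathbb P}
\def\A{\mathcal A}\def\B{\mathcal B}\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\D{\mathcal D}\def\CC{\mathcal C}
\def\la{\langle}\def\ra{\rangle}
\def\fin{\hfill$\square$\medskip}
\def\step#1{\medskip\noindent{\it Step #1.}}

\title{\textsc{Power Fourier decay for self-similar measures\\ without a spectral gap assumption}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-atomic self-similar measure on $\R^d$, $d\geq3$, whose rotations generate a dense subgroup of $SO(d)$. We prove that its Fourier transform has power decay as soon as the rotations satisfy one relation that the maps do not. This happens for instance when two distinct maps have the same rotation, or when one rotation has finite order. The contraction ratios and the weights are arbitrary, and no algebraic, Diophantine, separation or spectral gap assumption is made. The result extends to all rotation groups without a virtually abelian factor, when the group of the system contains a spanning set of translations.
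\end{abstract}

\section{Introduction}

{\it Rajchman measures and rates.} Write $e(t)=e^{2i\pi t}$ and $\T=\R/\Z$. The symbol $\|\cdot\|$ denotes the distance to $0$ in $\T$, or the sup-distance to $0$ in $\T^d$. The Fourier transform of a probability measure $\nu$ on $\R^d$ is
$$\hat\nu(\xi)=\int e(\la\xi,x\ra)\,d\nu(x).$$
The measure is Rajchman when $\hat\nu$ vanishes at infinity. It has {\it power decay} when $\hat\nu(\xi)=O(|\xi|^{-\alpha})$ for some $\alpha>0$. In that case its support has positive Fourier dimension and its high convolution powers have continuous densities.

\medskip
{\it Self-similar measures.} Fix finitely many similarities
$$\varphi_i(x)=A_ix+b_i,\qquad A_i=r_iU_i,\quad 0<r_i<1,\quad U_i\in O(d),$$
and a probability vector $(p_i)$ with positive entries. Let $\nu$ be the probability measure such that $\nu=\sum_ip_i\,\nu\circ\varphi_i^{-1}$. For a word $w=i_1\cdots i_n$, put $\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}(x)=A_wx+b_w$ and $\xi_w=A_w^t\xi$. Then
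\begin{equation}\label{ss}
\hat\nu(\xi)=\sum_ip_i\,e(\la\xi,b_i\ra)\,\hat\nu(\xi_i).
\end{equation}
Three groups will be used.

\smallskip
$i)$ The group $\Delta$ of similarities generated by the $\varphi_i$.

$ii)$ The group $M$ of vectors $b$ such that $x\mapsto x+b$ belongs to $\Delta$. It is invariant under the linear parts of the elements of $\Delta$.

$iii)$ The closed subgroup $G$ of $O(d)$ generated by the $U_i$. If $G^0$ is its identity component, then $S=[G^0,G^0]$ is compact, connected and semisimple. The space of $S$-fixed vectors is the largest $G$-invariant subspace on which $G$ acts through a virtually abelian group.

\medskip
{\it Background and content of the article.} The qualitative theory is well understood. Erd\H os \cite{erdos} and Salem \cite{salem} showed that Pisot numbers are the only obstruction to the Rajchman property for Bernoulli convolutions. Li and Sahlsten \cite{ls} and Br\'emont \cite{bremont} extended this to self-similar measures on the line; see also Varj\'u and Yu \cite{vy}. Rapaport \cite{rap} treated $\R^d$, where the obstruction always lies in a factor on which the linear parts generate a virtually cyclic group. Feng and Yi \cite{fy} study the homogeneous self-affine case.

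\medskip
Much less is known on rates. On the line, power decay holds outside a set of ratios of dimension zero (Solomyak \cite{so1}), but there are Rajchman self-similar measures with very slow decay (Baker and Banaji \cite{bb}). For typical homogeneous systems in dimension $d\geq3$, see \cite{so2}.

When $d\geq3$ and $G=SO(d)$, one expects no exception at all. This is Problem 4.4 in Sahlsten's survey \cite{sah}. The method of Lindenstrauss and Varj\'u \cite{lv} gives power decay if the $U_i$ have a spectral gap on $L^2(SO(d))$; see \cite[Theorem 4.3]{sah}, \cite{bks}, and \cite{arw} for explicit exponents. The gap is known for algebraic entries \cite{bg,bds} and is a well-known conjecture in general. Without it, the available bounds are weaker than any power \cite{sah,bks}. Jin and Sahlsten \cite{js} recently avoided the gap in the problem of absolute continuity of projections. For power decay, the survey \cite{sah} suggests that the general case may be as hard as the conjecture itself.

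\medskip
We solve this problem for every system such that the homomorphism $\Delta\to O(d)$, sending a similarity to its orthogonal part, is not injective. This condition does not restrict the group of rotations, since any finite family of rotations is allowed once one of them is used twice. We do not solve the injective case, which is the generic one.

The proof has two independent parts. The first shows that the failure of power decay produces almost invariant probability measures on large frequencies, which pair almost integrally with $M$. The second shows that such measures cannot exist when the rotations are non-abelian enough.

\section{Statement of the results}

We keep the notation of the Introduction.

\begin{thm}\label{main}
Suppose that $M$ spans $\R^d$ and that $S$ fixes no non-zero vector. Then $\nu$ has power decay.
\end{thm}

\begin{cor}\label{dense}
Suppose that $G$ is irreducible on $\R^d$ and not virtually abelian, for example $d\geq3$ and $G\supset SO(d)$. Suppose that the $\varphi_i$ have no common fixed point. If some element of $\Delta$ other than the identity has orthogonal part $I$, then $\nu$ has power decay. Each of the following conditions provides such an element.

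\smallskip
$i)$ $U_i=U_j$ for two distinct maps $\varphi_i,\varphi_j$.

$ii)$ $U_{i_1}\cdots U_{i_n}=I$ for some non-empty word. For example, some $U_i$ has finite order, or some $U_j$ equals some $U_i^{-1}$.

$iii)$ $U_iU_j=U_jU_i$ for two maps with distinct fixed points.

$iv)$ The group generated by the $U_i$ has finite abelianization.
\end{cor}

\noindent{\it Remark.} Conditions $ii)$ and $iv)$ involve only the rotations. Under either of them, power decay holds for all ratios, all weights and all translations without a common fixed point. The hypothesis on $S$ in Theorem \ref{main} cannot be dropped, as the Pisot examples of \cite{erdos,bremont,rap} show.

\medskip
The first half of the proof uses nothing about the rotations. For probability measures $m,m'$ on a metric space, let $W(m,m')$ be the infimum of $\E\min(1,\mathrm{dist}(X,X'))$ over all couplings $(X,X')$ of $m$ and $m'$. The image of $m$ by a linear map $A$ is written $Am$.

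\begin{thm}\label{folner}
Suppose that $\nu$ is not carried by an affine hyperplane and does not have power decay. Then there are probability measures $m_n$ on $\R^d$ such that, as $n\to\infty$:

\smallskip
$i)$ $|\xi|\to\infty$ in $m_n$-probability;

$ii)$ $W(A^tm_n,m_n)\to0$ whenever $A$ is the linear part of an element of $\Delta$;

$iii)$ $\|\la\xi,b\ra\|\to0$ in $m_n$-probability, for every $b\in M$.
\end{thm}

The second half does not involve $\nu$.

\begin{thm}\label{rigid}
Let $\Gamma\subset O(d)$ be a finitely generated group whose closure is connected, semisimple and fixes no non-zero vector. Let $M$ be any $\Gamma$-invariant subgroup of $\R^d$ that spans $\R^d$. Let $m_n$ be probability measures on $\R^d$ such that $\gamma m_n-m_n\to0$ in total variation for every $\gamma\in\Gamma$, and $\|\la\xi,b\ra\|\to0$ in $m_n$-probability for every $b\in M$. Then $\xi\to0$ in $m_n$-probability.
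\end{thm}

\noindent{\it Remark.} Several ideas are borrowed. The sub-harmonicity of $|\hat\nu|$ is used in \cite{bremont}. The backward determinism of Section 3 is that of the Erd\H os--Kahane argument \cite{pss}, and the passage from small entropy to almost invariance follows Kaimanovich and Vershik \cite{kv}. Theorem \ref{rigid} is related to the study of relative property (T) through almost invariant measures on a dual group \cite{ct}. Its proof uses a drift function in the manner of Eskin and Margulis \cite{em}. The use of almost laws to obtain a gain at all unitary places comes from the proof by Chen, Hurtado and Lee \cite{chl} of Breuillard's height gap theorem \cite{breu}. The use of minors to test integral dependence of modules is classical \cite{hs}.

\medskip
We shall quote the following results.

\smallskip\noindent
(Q1) (Thom \cite{thom}.) For $n\geq1$ and $\eta>0$, there is a non-trivial element $w$ of the free group on two letters such that $w(x,y)-I$ has operator norm at most $\eta$ for all $x,y\in U(n)$.

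\smallskip\noindent
(Q2) (Breuillard and Gelander \cite{brge}.) A dense subgroup of a non-trivial connected semisimple real Lie group contains two elements that freely generate a dense subgroup.

\smallskip\noindent
(Q3) (Posner's theorem \cite{rowen}.) Let $\Lambda$ be a prime ring with a polynomial identity and $Z$ its centre. Then $\Lambda\otimes_Z\mathrm{Frac}(Z)$ is a finite-dimensional central simple algebra over $\mathrm{Frac}(Z)$.

\smallskip\noindent
(Q4) (Procesi \cite{procesi}, see also \cite{lm}.) A pointwise limit of characters of representations of a finitely generated group in $SL_n(\C)$ is the character of a semisimple representation in $SL_n(\C)$.

\smallskip\noindent
(Q5) (Valuative criterion, see \cite[Chapter 6]{hs}.) Let $\Lambda$ be a finitely generated subring of a finitely generated field. If an element $x$ of this field is not integral over $\Lambda$, then some discrete valuation of the field is non-negative on $\Lambda$ and negative at $x$.

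\section{Proof of Theorem \ref{folner}}

Put $r=\max r_i$ and $r_*=\min r_i$. Fix a closed ball $B$, centred at $0$ and of radius $R\geq1$, that every $\varphi_i$ maps into itself. Constants in this section depend only on the system and the weights.

\step1 {\it A sub-harmonic majorant.} Define
$$L(\xi)=\sup_\psi\Big|\int\psi(x)\,e(\la\xi,x\ra)\,d\nu(x)\Big|,$$
where $\psi:B\to\C$ runs over the $1$-Lipschitz functions with $\psi(0)=0$. Set
$$\kappa=\frac{1-r}{2R},\qquad F=\max(|\hat\nu|,\kappa L),\qquad PF(\xi)=\sum_ip_iF(\xi_i).$$
We have $F\leq1$. Also $F>0$, because a non-zero measure does not annihilate all Lipschitz functions.

For $\psi$ as above, $\psi\circ\varphi_i=\psi(b_i)+r_i\psi_i$ with $\psi_i$ in the same class. Self-similarity therefore gives
$$L(\xi)\leq\sum_ip_i\big(R|\hat\nu(\xi_i)|+rL(\xi_i)\big).$$
With \eqref{ss}, we obtain
\begin{equation}\label{sub}
|\hat\nu|\leq PF,\qquad\kappa L\leq\tfrac{1+r}2\,PF,\qquad\mbox{hence }F\leq PF.
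\end{equation}
Taking $\psi$ proportional to $e(\la\eta,x\ra)-1$ gives
\begin{equation}\label{lip}
|\hat\nu(\xi+\eta)-\hat\nu(\xi)|\leq2\pi\kappa^{-1}|\eta|\,F(\xi).
\end{equation}

\step2 {\it A Markov chain on frequencies.} From $\xi$, choose the letter $i$ with probability
$$q_i(\xi)=p_iF(\xi_i)/PF(\xi)$$
and move to $\xi_i$. Call $X_k$ the position at time $k$ and $I_k$ the letter leading from $X_k$ to $X_{k+1}$. Introduce
$$c(\xi)=\log\frac{PF(\xi)}{F(\xi)}+\sum_iq_i(\xi)\log\frac{q_i(\xi)}{p_i}.$$
Both terms are non-negative, and $\E(\log F(X_{k+1})\mid X_k)=\log F(X_k)+c(X_k)$.

As $\nu$ does not have power decay, there is a sequence of starting points $X_0\to\infty$ along which $-\log|\hat\nu(X_0)|=o(\log|X_0|)$. The symbol $o(\cdot)$ refers to this sequence. Let
$$N=\Big\lceil\frac{\log|X_0|}{\log(1/r)}\Big\rceil,\qquad N'=\Big\lfloor\frac{\log|X_0|}{2\log(1/r_*)}\Big\rfloor.$$
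Then $|X_N|\leq1$, we have $|X_k|\geq|X_0|^{1/2}$ for $k\leq N'$, and $N'$ is of the order of $N$. Since $F\leq1$,
\begin{equation}\label{cost}
\sum_{k\geq0}\E\,c(X_k)\leq-\log F(X_0)=o(N).
\end{equation}

Suppose that $c(\xi)$ is small. By \eqref{sub}, $F(\xi)=|\hat\nu(\xi)|$. Moreover $q_i(\xi)$ is close to $p_i$, so $F(\xi_i)/F(\xi)$ is close to $1$. Dividing \eqref{ss} by $\hat\nu(\xi)$ expresses $1$ as an average of complex numbers of modulus at most slightly more than $1$. Each of them must be close to $1$.

Hence, for each integer $\ell\geq2$, there is $\epsilon_\ell>0$ such that $c(\xi)\leq\epsilon_\ell$ implies, for all $i$,
\begin{equation}\label{coh}
F(\xi)=|\hat\nu(\xi)|,\qquad q_i(\xi)\geq\frac{p_i}2,\qquad\Big|e(\la\xi,b_i\ra)\frac{\hat\nu(\xi_i)}{\hat\nu(\xi)}-1\Big|\leq\ell^{-2}.
\end{equation}

Call $\xi$ {\it $\ell$-regular} if $c(\xi_w)\leq\epsilon_\ell$ for all words $w$ of length at most $\ell$, the empty word included. If $\xi$ is not $\ell$-regular, take a shortest $w$ violating this condition. The chain started at $\xi$ follows $w$ with probability at least $(\min p_i/2)^\ell$. So \eqref{cost} implies, for fixed $\ell$,
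\begin{equation}\label{irr}
\sum_{k\geq0}\P(X_k\mbox{ is not }\ell\mbox{-regular})=o(N).
\end{equation}

\step3 {\it Regular frequencies form small separated clusters.} Put $R_0=2+\sqrt d/r_*$.

\begin{lemma}\label{sep}
There is a sequence $\delta_\ell\to0$ such that two $\ell$-regular points at distance at most $R_0$ are at distance at most $\delta_\ell$.
\end{lemma}

\noindent{\it Proof.} Let $\xi$ and $\xi'=\xi+\eta$ be $\ell$-regular, with $|\eta|\leq R_0$, and let $w$ have length $\ell$. Iterating \eqref{coh},
$$e(\la\xi,b_w\ra)\,\hat\nu(\xi_w)=(1+O(1/\ell))\,\hat\nu(\xi),$$
and likewise for $\xi'$. By \eqref{lip} and \eqref{coh}, $\hat\nu(\xi'_w)=(1+O(r^\ell))\hat\nu(\xi_w)$. Therefore
$$e(\la\eta,b_w\ra)=(1+O(1/\ell))\,\hat\nu(\xi')/\hat\nu(\xi),$$
where the last quotient does not depend on $w$.

Every point of the support of $\nu$ is within $r^\ell R$ of such a $b_w$. Hence any limit point $\eta$ of these differences, as $\ell\to\infty$, satisfies $\la\eta,x-y\ra\in\Z$ for all $x,y$ in the support. If $\eta\neq0$, a small similar copy of the support lies in a hyperplane, and then so does the support. This is excluded. \fin

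Fix $\ell$ with $\delta_\ell\leq1$. Being at distance at most $\delta_\ell$ is then an equivalence relation on the $\ell$-regular points. Its classes, called clusters, are more than $R_0$ apart. Partition $\R^d$ into cells, namely the clusters and the non-regular parts of the unit cubes of the integer grid. Cells have diameter at most $\sqrt d$, and a set of bounded diameter meets a bounded number of them. Let $Y_k$ be the cell of $X_k$.

\step4 {\it The last letter is almost independent of the position.} We write $H$ for entropy and $\mathcal I$ for mutual information.

Given $(I_k,Y_{k+1})$, the point $X_k$ lies in a set of diameter at most $\sqrt d/r_*<R_0$. This set meets a bounded number of cells and at most one cluster. So $(I_k,Y_{k+1})$ determines $Y_k$ whenever $X_k$ is regular. By Fano's inequality and \eqref{irr},
$$\sum_{k<N}H(Y_k\mid I_k,Y_{k+1})=o(N).$$
From $H(I_k,Y_{k+1})\geq H(I_k,Y_k)-H(Y_k\mid I_k,Y_{k+1})$, we get
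$$\mathcal I(I_k;Y_{k+1})\leq H(Y_{k+1})-H(Y_k)+\mathcal I(I_k;Y_k)+H(Y_k\mid I_k,Y_{k+1}).$$
Here $\mathcal I(I_k;Y_k)\leq\mathcal I(I_k;X_k)\leq\E\,c(X_k)$. Also $H(Y_N)=O(1)$, since $|X_N|\leq1$. Summing over $k$,
\begin{equation}\label{info}
\sum_{k<N}\mathcal I(I_k;Y_{k+1})=o(N).
\end{equation}

Now take $k$ uniform in $\{0,\dots,N'-1\}$ and independent of the chain. By \eqref{cost}, \eqref{info} and Pinsker's inequality, the following statements hold for each letter $i$, up to $o(1)$ in total variation.

\smallskip
$(a)$ The law of $X_k$ given $I_k=i$ is the law of $X_k$, and $\P(I_k=i)=p_i$.

$(b)$ The law of $Y_{k+1}$ given $I_k=i$ is the law of $Y_{k+1}$, hence that of $Y_k$.

\smallskip\noindent
By \eqref{irr}, both $X_k$ and $X_{k+1}$ are regular with probability $1-o(1)$.

\step5 {\it Conclusion.} The group $\Delta$ acts on the right on $\R^d\times\T$ by bi-Lipschitz maps:
$$(\xi,t)\cdot\varphi=(A^t\xi,\ t-\la\xi,b\ra)\qquad\mbox{if }\varphi(x)=Ax+b.$$
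Write $\hat\nu=|\hat\nu|e(\theta)$, with $\theta=0$ where $\hat\nu$ vanishes. Let $\tilde m$ be the law of $(X_k,\theta(X_k))$.

If $\xi$ is regular, then $(\xi,\theta(\xi))\cdot\varphi_i$ is within $O(\ell^{-2})$ of $(\xi_i,\theta(\xi_i))$, by \eqref{coh}. So $(a)$ shows that $\tilde m\cdot\varphi_i$ is within $O(\ell^{-2})+o(1)$, for $W$, of the law of $(X_{k+1},\theta(X_{k+1}))$ given $I_k=i$. By $(b)$, this last law can be coupled with $\tilde m$ so that the two frequencies lie in the same cluster with probability $1-o(1)$. By \eqref{lip},
\begin{equation}\label{theta}
\|\theta(\xi')-\theta(\xi)\|=O(|\xi'-\xi|)\qquad\mbox{when }\xi\mbox{ is regular}.
\end{equation}
Thus $W(\tilde m\cdot\varphi_i,\tilde m)\leq O(\ell^{-2}+\delta_\ell)+o(1)$.

Let $\ell\to\infty$ slowly along our sequence. We obtain measures $\tilde m_n$ with $W(\tilde m_n\cdot\varphi,\tilde m_n)\to0$ for the generators $\varphi=\varphi_i$. As the action is bi-Lipschitz, this holds for all $\varphi\in\Delta$. The marginals $m_n$ on $\R^d$ satisfy $i)$ and $ii)$.

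Finally take for $\varphi$ the translation by $b\in M$. There is a coupling $(\xi,\xi')$ of $m_n$ with itself such that $\xi-\xi'\to0$ and $\theta(\xi)-\la\xi,b\ra-\theta(\xi')\to0$ in probability. Since $\xi$ is regular with probability tending to $1$, \eqref{theta} gives $iii)$. \fin

\section{Proof of Theorem \ref{rigid}}

The first four steps concern one irreducible representation. Let $n\geq2$ and let $\Gamma\subset SU(n)$ be finitely generated and irreducible on $\C^n$, with connected closure. This closure is semisimple.

The subring $\Lambda$ of $M_n(\C)$ generated by $\Gamma$ spans $M_n(\C)$. So it is prime and its centre $Z$ consists of scalars. Put $K=\mathrm{Frac}(Z)$ and $\A=K\Lambda$. By (Q3), $\A$ is central simple over $K$, and therefore $\A\otimes_K\C=M_n(\C)$. In particular, characteristic polynomials of elements of $\A$ have coefficients in $K$, and $K$ is the field generated by the traces of $\Gamma$. It is finitely generated, being a subfield of the field generated by the entries of the generators. Fix a $K$-basis $E\subset\Gamma$ of $\A$ containing $1$.

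A {\it character} is an additive homomorphism $\chi:\A\to\T^d$. For $u\in\A$, we write $\chi u$ for the character $X\mapsto\chi(uX)$.

A {\it place} is an embedding of $K$, either in $\C$ or in an algebraically closed field with an ultrametric absolute value. Given a place, with target field $\mathbb F$, absolute values of elements of $K$ are computed in $\mathbb F$. Eigenvalues of elements of $\A$ are computed in $\A\otimes_K\mathbb F\simeq M_n(\mathbb F)$.

\begin{prop}\label{drift}
There exist $a\in K^\times$, a finitely supported symmetric probability measure $\mu$ on $\Gamma$, a finite set $\Phi\subset\A$ and $\epsilon_0>0$ with the following properties. First, $|a|<1$ at each complex place where all eigenvalues of all elements of $\Gamma$ have modulus $1$. Next, for each $0<\epsilon\leq\epsilon_0$, there is a Borel function $V$ on characters, with values in $[1,\infty]$, such that:

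\smallskip
$i)$ $\sum_u\mu(u)V(\chi u)\leq\frac14V(\chi a)+1$;

$ii)$ $V(\chi)\geq8$ if $\|\chi(X)\|\leq\epsilon$ for all $X\in\Phi$;

$iii)$ $V(\chi)=1$ if $\|\chi(1)\|>\epsilon$.
\end{prop}

\step1 {\it A scalar that is small at the unitary places.} We shall choose a list $\gamma_1,\dots,\gamma_h$ in $\Gamma$, with $\gamma_{h+1-i}=\gamma_i^{-1}$, whose traces generate $K$. Let $T\subset K$ consist of $1$, $2$ and the coefficients of the characteristic polynomials of the $\gamma_i$. At a given place, define
$$H=\max_{x\in T}|x|,\qquad\rho=\mbox{the largest absolute value of an eigenvalue of some }\gamma_i.$$
At an ultrametric place, $1\leq H\leq\rho^n$. At a complex place, $\rho\geq1$ and $2\leq H\leq(2\rho)^n$.

Below, $C$ denotes constants that do not depend on the place. Since $H\geq2$ at complex places, every $z\in\Z[T]$ satisfies $|z|\leq H^C$ at all places. As $T$ generates $K$, denominators can be cleared. So for any fixed $K$-linear map $f$ between coordinate spaces, there is a non-zero $z\in\Z[T]$ such that
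\begin{equation}\label{tame}
|z|\,|f(v)|\leq H^C|v|
\end{equation}
at all places and for all $v$ with coordinates in $\mathbb F$. Here $|v|$ is the sup norm.

\begin{lemma}\label{law}
The list can be chosen so that, for some non-zero $a_0\in\Z[T]$ and some integer $C_0\geq1$, one has $|a_0|H\leq\rho^{C_0}$ at all places.
\end{lemma}

\noindent{\it Proof.} By (Q2), $\Gamma$ contains a free pair. Evaluate on this pair a word given by (Q1). We get $w\in\Gamma\setminus\{1\}$ whose image in any $n$-dimensional unitary representation of $\Gamma$ has trace within $4^{-n}/2$ of $n$. Put $a_0=n-\mathrm{tr}\,w$. It is non-zero because $w$ is unitary and $w\neq1$.

We claim that there are a finite set $\Sigma\subset\Gamma$ and $0<\eta\leq1$ such that $|a_0|\leq4^{-n}$ at each complex place where the eigenvalues of the elements of $\Sigma$ have modulus at most $1+\eta$. Otherwise, there is a sequence of complex places with $|a_0|>4^{-n}$, along which the spectral radius of each element of $\Gamma$ has upper limit at most $1$. Along a subsequence, the traces converge. By (Q4), the limit is the character of a semisimple representation, and all its eigenvalues have modulus at most $1$. An irreducible matrix group with bounded traces is bounded, by Burnside's theorem. So this representation is unitarizable, contradicting the choice of $w$.

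Include $w$ and $\Sigma$ in the list. At complex places with $\rho\leq1+\eta$, we have $|a_0|H\leq1$. At all other places, $H$ is bounded by a fixed power of $\rho$, and $|a_0|\leq H^C$. \fin

\step2 {\it Expansion at all places at once.} Fix a place. For $Y\in\A\otimes_K\mathbb F$, let $|Y|$ be the sup norm of its coordinates in $E$ and $\rho(Y)$ its spectral radius. For a linear form $t$ on $\A\otimes_K\mathbb F$, put $|t|=\max_{X\in E}|t(X)|$ and $(tY)(X)=t(YX)$.

\begin{lemma}\label{exp}
There is an integer $C_1\geq1$ with the following property. For every $\delta>0$ and every large enough integer $k$, there are $a\in K^\times$ and a finitely supported symmetric probability measure $\mu$ on $\Gamma$ such that, at every place and for every $t$,
\begin{equation}\label{gain}
\mu\{u:\ |a|H^k|t|>H^{-k}|tu|\}<\delta,
\end{equation}
\begin{equation}\label{loss}
|a|\,|t|\leq H^{-k}H^{C_1k}|tu|\qquad\mbox{for all }u\in\mathrm{supp}\,\mu.
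\end{equation}
Moreover $|a|<1$ at the complex places where $\rho=1$.
\end{lemma}

\noindent{\it Proof.} Let $\Sigma\subset\Gamma$ be a finite set spanning $\A$. Using the trace form, write $t(X)=\mathrm{tr}(\tau X)$. Then $txY$ corresponds to $\tau xY$. Since $\A\otimes_K\A^{op}\simeq\mathrm{End}_K(\A)$, the $K$-linear map
$$\tau\otimes Y\longmapsto(\tau xY)_{x\in\Sigma}$$
is injective. Apply \eqref{tame} to a left inverse of this map. Apply it also to the map sending $Y$ to its matrix of left multiplication, which bounds $\rho(Y)$ in terms of $|Y|$. We obtain a non-zero $z\in\Z[T]$ and $C$, depending on $\Sigma$, such that for all places, $t$ and $Y$,
\begin{equation}\label{sand}
\max_{x\in\Sigma}|txY|\geq|z|H^{-C}\rho(Y)\,|t|.
\end{equation}

The closure of $\Gamma$ is a connected analytic manifold spanning $M_n(\C)$. A proper subspace therefore meets it in a nowhere dense set. By induction, we can choose arbitrarily many elements of $\Gamma$ such that any $n^2$ of them, and any $n^2$ of their inverses, are linearly independent. So there is a finitely supported symmetric law $\lambda$ on $\Gamma$ giving mass less than $\delta'=\delta/(h+1)$ to every proper subspace.

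A subset of the support of $\lambda$ of mass at least $\delta'$ spans $\A$. Take $z$ and $C$ valid in \eqref{sand} for these finitely many subsets. Then, for every place and all $t,Y$,
\begin{equation}\label{sand2}
\lambda\{x:\ |txY|<|z|H^{-C}\rho(Y)|t|\}<\delta'.
\end{equation}

Put $q=3C_0k$. Let $\mu$ be the law of
$$u=x_0\gamma_1^q\,x_1\gamma_2^q\cdots x_{h-1}\gamma_h^q\,x_h,$$
where the $x_i$ are independent with law $\lambda$. This law is symmetric. In the rest of the proof, $C$ and the non-zero elements $z_1,z_2\in\Z[T]$ may depend on $\delta$, but not on $k$.

Apply \eqref{sand2} successively $h+1$ times, the last time with $Y=1$. As every $\rho(\gamma_i)$ is at least $1$, outside an event of probability less than $\delta$ we have
\begin{equation}\label{low}
|tu|\geq|z_1|H^{-C}\rho^q|t|\geq|z_1|\,|a_0|^{3k}H^{3k-C}|t|.
\end{equation}
The second inequality is Lemma \ref{law}.

By the Cayley--Hamilton theorem, $\gamma_i^q$ is a combination of $1,\gamma_i,\dots,\gamma_i^{n-1}$ with coefficients of absolute value at most $H^{2q}$. Apply \eqref{tame} to these finitely many powers and to the elements of the support of $\lambda$. As $u^{-1}$ has the same form as $u$, we get for all $u\in\mathrm{supp}\,\mu$
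\begin{equation}\label{up}
|z_2|\,|t|=|z_2|\,|(tu)u^{-1}|\leq H^{2hq+C}|tu|.
\end{equation}

Set $a=z_1z_2a_0^{3k}$. Since $|z_2|\leq H^C$, \eqref{low} gives \eqref{gain} for large $k$. Choose an integer $C_2$ with $|a_0|\leq H^{C_2}$. Then \eqref{up} gives \eqref{loss} for large $k$, with
$$C_1=3C_2+6hC_0+2,$$
which does not depend on $\delta$. Finally, at a complex place where $\rho=1$, we have $H\leq2^n$ and $|a_0|\leq1/2$. So $|a|<1$ there for large $k$. \fin

\step3 {\it From places to characters.} We now turn such inequalities into algebraic identities. Products of finite sets are taken elementwise. For a finite subset $\Y$ of a $\Q$-vector space $U$, let $\Z\Y$ be the subgroup that it generates. Let $\mathrm{hull}(\Y)$ be the convex hull of $\Y\cup-\Y$ in $U\otimes_\Q\R$.

\begin{lemma}\label{div}
Let $\X,\Y\subset\A$ be finite, with $\Y$ spanning $\A$, and put $s=n^2$. Suppose that at every place and for every linear form $t$,
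$$\max_\X|t|\leq\vartheta\max_\Y|t|,$$
where $\vartheta=1$ at ultrametric places and $\vartheta=1/(2s)$ at complex places. Then there is a finite non-empty set $\B\subset K^\times$ such that
\begin{equation}\label{incl}
\B\X\subset\Z(\B\Y)\cap\mathrm{hull}(\B\Y).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $\D\subset K^\times$ be the set of non-zero determinants, in the basis $E$, of $s$-tuples from $\Y$. For $x\in\X$ and $D=\det(y_1,\dots,y_s)\in\D$, Cramer's rule reads
$$Dx=\sum_jg_jy_j,\qquad g_j=\det(y_1,\dots,y_{j-1},x,y_{j+1},\dots,y_s).$$
By hypothesis, each of these finitely many numbers $g$ satisfies, at every place,
\begin{equation}\label{minor}
|g|\leq\vartheta\max_{D\in\D}|D|.
\end{equation}
It is enough to find, for each non-zero $g$, a finite non-empty set $\CC\subset K^\times$ with
\begin{equation}\label{scal}
g\,\CC\subset\Z(\D\CC),\qquad sg\,\CC\subset\mathrm{hull}(\D\CC).
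\end{equation}
Indeed, the product $\CC$ of these sets works for all $g$ at once. Cramer's rule then gives \eqref{incl} with $\B=\D\CC$.

Put $f=sg$. We claim that for some integer $l\geq1$,
\begin{equation}\label{monic}
g^l\in\Z\Big(\bigcup_{i<l}g^i\D^{l-i}\Big),\qquad f^l\in\mathrm{hull}\Big(\bigcup_{i<l}f^i\D^{l-i}\Big).
\end{equation}
Each relation, once true, remains true for larger $l$, so they can be proved separately. They imply \eqref{scal} with $\CC=\bigcup_{i<l}\{g^i,f^i\}\D^{l-1-i}$. To check this, note that $f^i$ is an integer multiple of $g^i$, while $g^i\in\mathrm{hull}(\{f^i\})$.

Let $Y$ be an indeterminate. By \eqref{minor}, a discrete valuation of $K(Y)$ that is non-negative on $\D Y$ is non-negative at $gY$. By (Q5), $gY$ is integral over $\Z[\D Y]$. The homogeneous part of an equation of integral dependence is the first relation in \eqref{monic}.

For the second relation, consider the graded domain $O=\Q[\D Y,fY]$. On the part of degree $l$ of $O\otimes_\Q\C$, define the norm of an element as the least sum of moduli of coefficients in a representation by monomials of degree $l$ in the generators. The $\ell^1$-sum of these spaces is a commutative unital Banach algebra.

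An injective homomorphism $\phi:O\to\C$ extends to an embedding of $K(Y)$ in $\C$. So \eqref{minor} gives
$$|\phi(fY)|\leq\tfrac12\max_{D\in\D}|\phi(DY)|.$$
The other homomorphisms $O\to\C$ lie in the zero sets of the non-zero elements of $O$. These are countably many nowhere dense subsets of the complex variety of $O$. By Baire's theorem and continuity, the inequality holds for all $\phi$.

A multiplicative functional of the Banach algebra has $|\phi(DY)|\leq1$, and hence $|\phi(fY)|\leq1/2$. By Gelfand's spectral radius formula, $(fY)^l$ has norm less than $1$ for large $l$. Take real parts in a representation realizing this norm, and move the monomial $f^l$ to the left-hand side. This gives the second relation in \eqref{monic}. \fin

\begin{lemma}\label{char}
Assume \eqref{incl}. For all small enough $\epsilon>0$, every character with $\|\chi\|\leq\epsilon$ on $\B\Y$ satisfies $\|\chi\|\leq\epsilon$ on $\B\X$.
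\end{lemma}

\noindent{\it Proof.} Lift the values of $\chi$ on $\B\Y$ to $[-\epsilon,\epsilon]^d$. The group of integer relations between the elements of $\B\Y$ is finitely generated. For small $\epsilon$, independently of $\chi$, the lifts satisfy its generators. They thus define a homomorphism $\Z(\B\Y)\to\R^d$ lifting $\chi$. This homomorphism extends linearly to $\Z(\B\Y)\otimes\R$, the real span of $\B\Y$ in $\A\otimes_\Q\R$. Its coordinates are bounded by $\epsilon$ on $\mathrm{hull}(\B\Y)$. \fin

\step4 {\it Proof of Proposition \ref{drift}.} Apply Lemma \ref{exp} with $\delta=e^{-2C_1}/10$ and with $k$ so large that $2^{-k}\leq1/(2n^2)$. By \eqref{gain} and \eqref{loss}, Lemma \ref{div} applies to the following finitely many pairs $(\X,\Y)$:
$$(aT^kE,\ \Sigma E)\quad\mbox{for }\Sigma\subset\mathrm{supp}\,\mu\mbox{ with }\mu(\Sigma)\geq\delta,$$
$$(aE,\ uT^{C_1k}E)\quad\mbox{for }u\in\mathrm{supp}\,\mu.$$
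Property \eqref{incl} survives when $\B$ is multiplied by a finite set of non-zero scalars. So one set $\B$ serves all these pairs, and we may assume $1\in\B$. Choose $\epsilon_0$ so that Lemma \ref{char} holds for all pairs and all $\epsilon\leq\epsilon_0$.

The sets $\B T^jE$, $j\geq0$, increase with $j$. Define the depth $D(\chi)\in\{0,1,\dots,\infty\}$ as the number of $j\geq0$ such that $\|\chi\|\leq\epsilon$ on $\B T^jE$. Let $j\geq1$, and apply Lemma \ref{char} to the characters $\chi x$, for $x\in T^{j-1}$. We find:

\smallskip
-- if $D(\chi u)\geq j$ on a set of $u$ of $\mu$-measure at least $\delta$, then $D(\chi a)\geq j+k$;

-- if $D(\chi u)\geq j+C_1k$ for some $u\in\mathrm{supp}\,\mu$, then $D(\chi a)\geq j$.

\smallskip\noindent
Suppose that $D(\chi a)$ is finite. Then $D(\chi u)\leq D(\chi a)+C_1k$ on the support of $\mu$. Moreover $D(\chi u)\leq\max(D(\chi a)-k,0)$ outside a set of measure less than $\delta$. With $V=e^{2D/k}$, this gives
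$$\sum_u\mu(u)V(\chi u)\leq(e^{-2}+\delta e^{2C_1})V(\chi a)+1\leq\tfrac14V(\chi a)+1.$$
This is $i)$. Item $ii)$ holds with $\Phi=\B T^{2k}E$, and $iii)$ holds because $1\in\B E$. \fin

\step5 {\it Proof of Theorem \ref{rigid}.} Let now $\Gamma$, $M$ and $(m_n)$ be as in the theorem. We argue by induction on $d$.

Decompose $\C^d$ into an orthogonal sum of irreducible $\Gamma$-modules $V_j$. Each has dimension at least $2$. The annihilator $\mathfrak p_j$ of $V_j$ in the group ring $\Z[\Gamma]$ is a prime ideal. Number the modules so that $\mathfrak p_1$ is minimal among these ideals. Complex conjugate modules have the same annihilator. So the sum of the $V_j$ with $\mathfrak p_j=\mathfrak p_1$ is the complexification of an invariant subspace $U\subset\R^d$. Let $\pi$ be the orthogonal projection on $U$.

Apply Proposition \ref{drift} to the image of $\Gamma$ in $SU(V_1)$, for which $\Lambda=\Z[\Gamma]/\mathfrak p_1$. The ring $\Lambda$ acts faithfully on each $V_j\subset U\otimes\C$, and its centre acts there by scalars. Hence $\A$ acts on $U$, and each such $V_j$ defines a complex place at which the group is unitary. It follows that $a$ acts on $U$ as an invertible strict contraction commuting with $\Gamma$.

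The ideal of elements of $\Z[\Gamma]$ that annihilate $U^\perp$ is the intersection of the $\mathfrak p_j\neq\mathfrak p_1$. By primality and minimality, it is not contained in $\mathfrak p_1$. Its image in $\Lambda$ is a non-zero two-sided ideal, which spans the simple algebra $\A$ over $K$. So this image contains $c\Phi$ for some non-zero $c\in Z$. Consequently
\begin{equation}\label{inM}
cX\pi b\in M\qquad(X\in\Phi,\ b\in M).
\end{equation}
Choose a basis $\beta_1,\dots,\beta_d$ of $\R^d$ inside $M$. For $\xi\in U$, define the character
$$\chi_\xi(X)=\big(\la\xi,cX\pi\beta_l\ra\big)_{1\leq l\leq d}\mod\Z^d.$$
Then $\chi_\xi u=\chi_{u^t\xi}$ for $u\in\A$, the transpose being taken in $U$.

Fix a small $\eta>0$. For $\xi\in U$ with $|\xi|>\eta$, let $J(\xi)$ be the first $j$ such that $|(a^t)^j\xi|\leq\eta$. This is a $\Gamma$-invariant function, and $|(a^t)^{J(\xi)}\xi|$ is at least a constant times $\eta$. For small $\zeta\in U$, the number $\|\chi_\zeta(1)\|$ is comparable with $|\zeta|$. We can therefore choose $\epsilon\leq\epsilon_0$, depending on $\eta$, so that item $iii)$ of the proposition gives
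$$V(\chi_\xi a^{J(\xi)})=1\qquad\mbox{whenever }|\xi|>\eta.$$
For such $\xi$, put
$$\Psi(\xi)=\sum_{j=0}^{J(\xi)}2^{-j}V(\chi_\xi a^j).$$
This is finite, by item $i)$ and a downward induction on $j$ along the orbit of $\xi$. Item $i)$ also gives
\begin{equation}\label{psi}
\sum_u\mu(u)\Psi(u^t\xi)\leq\sum_{j<J(\xi)}2^{-j}\Big(\tfrac14V(\chi_\xi a^{j+1})+1\Big)+2^{-J(\xi)}\leq\tfrac12\Psi(\xi)+2.
\end{equation}

For $u\in\mathrm{supp}\,\mu$, set $\omega(\xi,u)=\log\Psi(u^t\xi)-\log\Psi(\xi)$ if $|\xi|>\eta$, and $\omega(\xi,u)=0$ otherwise. We have $\omega(u^t\xi,u^{-1})=-\omega(\xi,u)$. By \eqref{psi} and $\Psi\geq1$, the function $\omega$ is bounded above, hence bounded. Since $\mu$ is symmetric and the measures $\pi m_n$ are asymptotically invariant in total variation,
$$\int\sum_u\mu(u)\,\omega(\pi\xi,u)\,dm_n(\xi)\longrightarrow0.$$

On the other hand, \eqref{inM} and the hypothesis on $m_n$ show that $\|\chi_{\pi\xi}\|\leq\epsilon$ on $\Phi$ with probability tending to $1$. When this holds and $|\pi\xi|>\eta$, item $ii)$ gives $\Psi(\pi\xi)\geq8$. The integrand is then at most $\log(3/4)$, by \eqref{psi} and Jensen's inequality. Hence $m_n(|\pi\xi|>\eta)\to0$. As $\eta$ is arbitrarily small, $\pi\xi\to0$ in probability.

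If $U\neq\R^d$, the projections of $m_n$ and $M$ on $U^\perp$ satisfy the hypotheses of the theorem, because
$$\la\xi-\pi\xi,\,b-\pi b\ra=\la\xi,b\ra-\la\pi\xi,b\ra.$$
The induction hypothesis completes the proof. \fin

\section{Proof of Theorem \ref{main} and Corollary \ref{dense}}

\step1 {\it Proof of the theorem.} The affine hull of the support of $\nu$ is invariant under $\Delta$, so under translation by $M$. It is therefore $\R^d$. Suppose that $\nu$ does not have power decay, and let $(m_n)$ be given by Theorem \ref{folner}.

Consider the linear parts of elements of $\Delta$ whose orthogonal part lies in $G^0$. They form a group whose orthogonal parts are dense in $G^0$. Its commutator subgroup consists of orthogonal matrices and is dense in $S$. By (Q2), it contains a subgroup $\Gamma$, generated by two elements, that is dense in $S$. The group $M$ is $\Gamma$-invariant.

Choose positive numbers $w_n\to0$ that bound $W(\gamma m_n,m_n)$ for the two generators $\gamma$. Then $\gamma m_n$ and $m_n$ can be coupled at distance at most $w_n^{1/2}$, with probability $1-O(w_n^{1/2})$. Let $\sigma_n$ be the uniform probability measure on the ball of centre $0$ and radius $w_n^{1/4}$. It is invariant under rotations, and a translation of length $w_n^{1/2}$ changes it by $O(w_n^{1/4})$ in total variation.

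So the measures $m_n*\sigma_n$ are asymptotically $\Gamma$-invariant in total variation. They still satisfy $i)$ and $iii)$ of Theorem \ref{folner}. This contradicts Theorem \ref{rigid}. \fin

\step2 {\it Proof of the corollary.} The group $S$ is non-trivial and normal in $G$. By irreducibility, it fixes no non-zero vector.

Let $\varphi\in\Delta$ be different from the identity, with orthogonal part $I$. If $\varphi$ is not a translation, it is a homothety, and some $\varphi_i$ moves its centre. Then $\varphi^{-1}\varphi_i\varphi\varphi_i^{-1}$ is a non-zero translation. Thus $M\neq\{0\}$ in all cases. The span of $M$ is $G$-invariant, so it is $\R^d$, and Theorem \ref{main} applies.

In case $i)$, take $\varphi=\varphi_i^{-1}\varphi_j$. In case $ii)$, take $\varphi=\varphi_{i_1}\cdots\varphi_{i_n}$, which is a strict contraction. In case $iii)$, take the commutator of $\varphi_i$ and $\varphi_j$. It is not the identity, because commuting contractions have the same fixed point. In case $iv)$, some positive power $U_1^l$ is the orthogonal part of an element $\psi$ of $[\Delta,\Delta]$. Take $\varphi=\varphi_1^l\psi^{-1}$, whose ratio is $r_1^l<1$. \fin

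\section{Complements}

\subsection{Bernoulli convolutions with random rotations}

Let $d\geq3$, and let $U_1,\dots,U_m$ generate a dense subgroup of $SO(d)$. Let $(O_n)$ be independent and uniform in $\{U_1,\dots,U_m\}$. For $b\in\R^d\setminus\{0\}$ and $0<\lambda<1$, consider
$$X=\sum_{n\geq0}\pm\lambda^n\,O_1\cdots O_n\,b,$$
with independent fair signs, independent of $(O_n)$. The law of $X$ is self-similar for the maps $\lambda U_ix\pm b$. By Corollary \ref{dense} $i)$, it has power decay for {\it every} $\lambda\in(0,1)$. So does the law of the real random variable $\la v,X\ra$, for every $v\neq0$.

Without the rotations, $\la v,X\ra$ is a multiple of a classical Bernoulli convolution. Power decay then fails when $1/\lambda$ is a Salem number or a Pisot number other than $2$ \cite{pss}.

For an explicit singular example, let $U$ and $U'$ be the rotations of $\R^3$ by one radian around two perpendicular axes, and let $b$ be a unit vector. These rotations generate a dense subgroup of $SO(3)$ and have transcendental traces. The three maps
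$$\tfrac14Ux+b,\qquad\tfrac14Ux-b,\qquad\tfrac14U'x$$
send the ball of centre $0$ and radius $4/3$ to three disjoint balls inside it. Their attractor has dimension $\log3/\log4$. Every self-similar measure of this system with positive weights has power decay.

\subsection{The remaining case}

Let $G=SO(d)$, $d\geq3$. A counterexample to Problem 4.4 of \cite{sah} must now have two properties. Its rotations have no spectral gap, by the earlier results. In addition, $\Delta\to SO(d)$ is injective, by Corollary \ref{dense}.

For such a system, Theorem \ref{folner} still provides almost invariant measures on large frequencies. But $M=\{0\}$, so item $iii)$ carries no information and Theorem \ref{rigid} does not apply. We do not know how to exclude these measures.

\begin{thebibliography}{99}\small

\bibitem{arw} A. Algom, F. Rodriguez Hertz, Z. Wang, {\it Smooth projections of self-similar measures}, arXiv:2607.15635.

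\bibitem{bb} S. Baker, A. Banaji, {\it Self-similar and self-conformal measures with slow Fourier decay}, arXiv:2602.05593.

\bibitem{bks} S. Baker, O. Khalil, T. Sahlsten, {\it Fourier decay from $L^2$-flattening}, arXiv:2407.16699.

\bibitem{bds} Y. Benoist, N. de Saxc\'e, {\it A spectral gap theorem in simple Lie groups}, Invent. Math. 205 (2016).

\bibitem{bg} J. Bourgain, A. Gamburd, {\it On the spectral gap for finitely-generated subgroups of $SU(2)$}, Invent. Math. 171 (2008).

\bibitem{bremont} J. Br\'emont, {\it Self-similar measures and the Rajchman property}, Ann. H. Lebesgue 4 (2021).

\bibitem{breu} E. Breuillard, {\it A height gap theorem for finite subsets of $GL_d(\overline\Q)$ and nonamenable subgroups}, Ann. of Math. 174 (2011).

\bibitem{brge} E. Breuillard, T. Gelander, {\it On dense free subgroups of Lie groups}, J. Algebra 261 (2003).

\bibitem{chl} L. Chen, S. Hurtado, H. Lee, {\it A height gap in $GL_d(\overline\Q)$ and almost laws}, arXiv:2110.15404.

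\bibitem{ct} Y. Cornulier, R. Tessera, {\it A characterization of relative Kazhdan property T for semidirect products with abelian groups}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem{erdos} P. Erd\H os, {\it On a family of symmetric Bernoulli convolutions}, Amer. J. Math. 61 (1939).

\bibitem{em} A. Eskin, G. Margulis, {\it Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random walks and geometry, de Gruyter, 2004.

\bibitem{fy} D.-J. Feng, T.-H. Yi, {\it On the Rajchman property of homogeneous self-affine measures}, arXiv:2609.23474.

\bibitem{hs} C. Huneke, I. Swanson, {\it Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem{js} X. Jin, T. Sahlsten, {\it Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301.

\bibitem{kv} V. Kaimanovich, A. Vershik, {\it Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

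\bibitem{ls} J. Li, T. Sahlsten, {\it Trigonometric series and self-similar sets}, J. Eur. Math. Soc. 24 (2022).

\bibitem{lv} E. Lindenstrauss, P. Varj\'u, {\it Random walks in the group of Euclidean isometries and self-similar measures}, Duke Math. J. 165 (2016).

\bibitem{lm} A. Lubotzky, A. Magid, {\it Varieties of representations of finitely generated groups}, Mem. Amer. Math. Soc. 58 (1985).

\bibitem{pss} Y. Peres, W. Schlag, B. Solomyak, {\it Sixty years of Bernoulli convolutions}, in Fractal geometry and stochastics II, Birkh\"auser, 2000.

\bibitem{procesi} C. Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem{rap} A. Rapaport, {\it On the Rajchman property for self-similar measures on $\R^d$}, arXiv:2104.03955.

\bibitem{rowen} L. Rowen, {\it Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{sah} T. Sahlsten, {\it Fourier transforms and iterated function systems}, arXiv:2311.00585.

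\bibitem{salem} R. Salem, {\it Sets of uniqueness and sets of multiplicity}, Trans. Amer. Math. Soc. 54 (1943).

\bibitem{so1} B. Solomyak, {\it Fourier decay for self-similar measures}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{so2} B. Solomyak, {\it Fourier decay and absolute continuity for typical homogeneous self-similar measures in $\R^d$ for $d\geq3$}, arXiv:2508.14698.

\bibitem{thom} A. Thom, {\it Convergent sequences in discrete groups}, Canad. Math. Bull. 56 (2013).

\bibitem{vy} P. Varj\'u, H. Yu, {\it Fourier decay of self-similar measures and self-similar sets of uniqueness}, Anal. PDE 15 (2022).

\end{thebibliography}

\end{document}
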